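\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lsi}{\ell^{\frac{\infty}{2}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rel}{\mathrel{\mathcal{R}}}

\begin{document}

\title{\bf An elementary proof of the Deodhar-type and tableau criteria
for semi-infinite Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize semi-infinite Bruhat order on a parabolic quotient of an
untwisted affine Weyl group by three conditions, using only the definition of
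the order and basic facts on roots. These conditions pass to intersections,
which proves Ishii's Deodhar-type criterion in all untwisted types. Checking
the same conditions for periodic height functions, we obtain a tableau
criterion in all four classical types by one argument. It agrees with Ishii's
criterion in types $A$ and $C$, and corrects the criteria stated in his
preprint in types $B$ and $D$. No crystals, quantum Bruhat graphs, or lists of
cover relations are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Our purpose is to derive, directly from the definition, two criteria for
comparing elements of an affine Weyl group in semi-infinite Bruhat order.

Let $W_{\af}$ be an affine Weyl group of untwisted type, and let $I$ index the
simple roots of the underlying finite root system. Each $J\subset I$ determines
a set $(W^J)_{\af}$ of coset representatives, a projection
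$\Pi^J:W_{\af}\to(W^J)_{\af}$, and a semi-infinite Bruhat order $\preceq$ on
$(W^J)_{\af}$ (see \S\ref{sec:prel}). Ishii \cite{I21} showed that this order is
detected by maximal parabolic quotients, in analogy with Deodhar's criterion
for Coxeter groups (\cite[Lemma 3.6]{D}). He then described the order on these
quotients by tableaux in the classical types, extending his work \cite{I20} in
type $A$. We prove the following (Theorems \ref{thm:Deo} and \ref{thm:tab}):
\begin{enumerate}[(I)]
\item the Deodhar-type criterion \cite[Theorem 3.1]{I21}, for every untwisted
type and every $J$; in particular, for $x,y\in(W^J)_{\af}$,
\[
x\preceq y
\iff
\Pi^{I\setminus\{i\}}(x)\preceq\Pi^{I\setminus\{i\}}(y)
\ \text{ for all } i\in I\setminus J;
\]
\item a tableau criterion in types $A_{n-1}^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$,
and $D_n^{(1)}$, for every $J$.
\end{enumerate}
In types $B$ and $D$, the statement of (II) differs from that in \cite{I21},
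which has counterexamples in $B_3^{(1)}$ and $D_4^{(1)}$
(see \S\ref{subsec:compare}). Here and below we refer to the arXiv version of
May 2021; we have not compared it with the journal version. The crystal models
of \cite[\S 5]{I21} are not treated here.

Both results come from Proposition \ref{prop:char}. It says that $\preceq$ is
the only preorder which increases along positive reflections, is monotone in
the translation part, and satisfies one half of the lifting property. Bruhat
order on a Coxeter group has a similar characterization
(\cite[Theorem 1.1]{D}), proved by descending to the identity element.
Semi-infinite Bruhat order has no least element, but the translations can play
its role. Every element can be moved \emph{upward} to a translation by simple
reflections, and it is immediate to decide what lies above a translation.

Let us compare this with earlier arguments. The proof of (I) in \cite{I21} uses
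crystal bases of extremal weight modules, semi-infinite Lakshmibai--Seshadri
paths, and their Demazure subcrystals. A shorter deduction is available from
the quantum Bruhat graph. One combines \cite[Appendix A]{INS} with the theorems
that shortest paths have a common, minimal weight and that this weight is
compatible with parabolic projection (\cite[Proposition 8.1]{L1} and
\cite[Lemma 7.2]{L2}; see also \cite[\S 3]{Sch}). The latter compatibility,
however, is essentially (I) in another language. We use none of these results.
For (II), the argument of \cite{I21} classifies the edges of the parabolic
quantum Bruhat graphs type by type and then builds chains of edges. We replace
this by three short lemmas, each valid in all classical types.

Several of our ingredients are known, although we prove them here. The lifting
property for $\preceq$ is due to Ishii--Naito--Sagaki \cite[\S 4.1]{INS}, and
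the description of the order by reflections is that of Littelmann's level-zero
weight poset (\cite[\S 4]{Lit}; see \cite{L1}). The device of moving to a
translation by simple reflections goes back to Akasaka--Kashiwara \cite{AK}. It
is used inside crystals in \cite[Lemma 5.4.1]{NS} and in Ishii's own proof,
which is the closest antecedent of \S\ref{sec:Deo}. A related recursion for
path weights appears in \cite[\S 3.1]{Sch}. In \S\ref{sec:tab} we use the
familiar action of $W_{\af}$ on $\BZ$ (\cite[Chapter 8]{BB}). In type $A$ our
height functions amount to Postnikov's cylindric shapes \cite{Po}; see also
\cite{GGG}. Our parity conditions are affine analogues of Proctor's condition
for Bruhat order in type $D$ (\cite{Pr}; for Grassmannians see \cite{BKT} and
\cite[Proposition 3.1]{Ra}). The related problem of minimal quantum degrees for
isotropic Grassmannians of types $B$ and $C$ is studied in \cite{SW}.

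Section \ref{sec:prel} recalls the definitions and proves the lifting property.
Section \ref{sec:Deo} contains the characterization of $\preceq$ and the proof
of (I). Section \ref{sec:tab} proves (II) and compares it with \cite{I21}.

\paragraph{Notation.}
For integers $k,l$ we put $[k,l]=\{a\in\BZ\mid k\le a\le l\}$ and $[k]=[1,k]$;
these sets may be empty. A preorder is a reflexive and transitive relation.

\section{Preliminaries}\label{sec:prel}

\subsection{Untwisted affine root data}

Let $\Delta\supset\Delta^+$ be a finite irreducible reduced root system with
simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $i\in I$. Let $W$ be
its Weyl group, $Q^\vee$ its coroot lattice, and $\rho$ the half-sum of
$\Delta^+$. The real affine roots are $\beta=\alpha+l\delta$ with
$\alpha\in\Delta$ and $l\in\BZ$, and we put $\cl(\beta)=\alpha$. We write
$\beta>0$ if $l>0$, or if $l=0$ and $\alpha\in\Delta^+$. The simple affine roots
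are $\alpha_j$, $j\in I_{\af}=I\sqcup\{0\}$, where $\alpha_0=\delta-\theta$ and
$\theta$ is the highest root. The simple reflection $r_j=r_{\alpha_j}$ permutes
the positive real roots other than $\alpha_j$.

The group $W_{\af}=W\ltimes\{t_\xi\mid\xi\in Q^\vee\}$ acts on the span of
$\Delta$ and $\delta$ by
\[
wt_\xi\,\mu=w\mu-\langle\xi,\mu\rangle\delta,
\qquad
r_\beta\mu=\mu-\langle\beta^\vee,\mu\rangle\beta .
\]
On this space $\langle\beta^\vee,\mu\rangle=\langle\cl(\beta)^\vee,\mu\rangle$,
and we have $r_{\alpha+l\delta}=r_\alpha t_{l\alpha^\vee}$. Set
$c_i(wt_\xi)=\langle\xi,\varpi_i\rangle$, so that $-c_i(x)$ is the coefficient
of $\delta$ in $x\varpi_i$.

\subsection{Semi-infinite Bruhat order}

Fix $J\subset I$, and let $\Delta_J$, $W_J$, $Q_J^\vee$ be the corresponding
root subsystem, Weyl group, and coroot lattice. Put
\begin{align*}
(W_J)_{\af}&=W_J\ltimes\{t_\xi\mid\xi\in Q_J^\vee\},\\
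(W^J)_{\af}&=\{x\in W_{\af}\mid x\beta>0
\text{ for all }\beta>0\text{ with }\cl(\beta)\in\Delta_J\}.
\end{align*}
Each coset $x(W_J)_{\af}$ contains exactly one element $\Pi^J(x)$ of
$(W^J)_{\af}$ (Peterson; see \cite[\S 10]{LS}). This fact is needed to state the
theorems. Apart from it, we use only textbook properties of root systems.

Let $\lsi(wt_\xi)=\ell(w)+2\langle\xi,\rho\rangle$. An \emph{edge}
$x\to r_\beta x$ consists of $x\in(W^J)_{\af}$ and $\beta>0$ such that
$r_\beta x\in(W^J)_{\af}$ and $\lsi(r_\beta x)=\lsi(x)+1$. Semi-infinite Bruhat
order $\preceq$ is the reflexive and transitive closure of the edges
(\cite[\S 2.4]{INS}). We transfer it by $\Pi^J$ to the $W_{\af}$-set
\[
X^J=W_{\af}/(W_J)_{\af},
\]
and often denote a coset by a representative. The functions $c_i$, $i\notin J$,
are well defined on $X^J$.

Let $\lambda=\sum_{i\notin J}\varpi_i$, which is fixed by $(W_J)_{\af}$. For a
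real root $\beta$ and $x\in X^J$, define
\begin{equation}\label{eq:sign}
\sigma_\beta(x)=\sigma_\beta^J(x)
=\operatorname{sgn}\langle\beta^\vee,x\lambda\rangle
=\begin{cases}
1&\text{if }\cl(x^{-1}\beta)\in\Delta^+\setminus\Delta_J,\\
0&\text{if }\cl(x^{-1}\beta)\in\Delta_J,\\
-1&\text{otherwise},
\end{cases}
\end{equation}
and write $\sigma_j=\sigma_{\alpha_j}$. If $\sigma_\beta(x)=0$, then
$r_\beta x=xr_{x^{-1}\beta}$ equals $x$ in $X^J$.

For $\alpha\in\Delta^+$ and $x\in W_{\af}$, set
\[
k_\alpha(x)=\min\{l\in\BZ\mid x(\alpha+l\delta)>0\},
\qquad
\ell_J(x)=\sum_{\alpha\in\Delta^+\setminus\Delta_J}k_\alpha(x).
\]
Thus $k_\alpha(wt_\xi)$ is $\langle\xi,\alpha\rangle$ if $w\alpha>0$, and
$\langle\xi,\alpha\rangle+1$ otherwise. In particular, $\ell_\emptyset=\lsi$.

\begin{lem}\label{lem:length}
\begin{enumerate}[(1)]
\item $\ell_J$ is constant on cosets of $(W_J)_{\af}$, and equals $\lsi$ on
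$(W^J)_{\af}$.
\item $\ell_J(r_jx)=\ell_J(x)+\sigma_j(x)$ for $j\in I_{\af}$.
\item If $\beta>0$ and $\sigma_\beta(x)=1$, then $\ell_J(r_\beta x)>\ell_J(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The group $W_J$ permutes $\Delta^+\setminus\Delta_J$. Hence right
multiplication by $W_J$ permutes the summands of $\ell_J$. It also follows that
the sum of these roots is orthogonal to $Q_J^\vee$, so right multiplication by
$t_\xi$, $\xi\in Q_J^\vee$, preserves $\ell_J$. If $x\in(W^J)_{\af}$ and
$\alpha\in\Delta^+\cap\Delta_J$, then $x\alpha>0$ and $x(\alpha-\delta)<0$, so
$k_\alpha(x)=0$.

(2): Write $x^{-1}\alpha_j=\pm(\alpha+l\delta)$ with $\alpha\in\Delta^+$. Since
$r_j$ changes the signs of $\pm\alpha_j$ only, passing from $x$ to $r_jx$ adds
$\pm1$ to $k_\alpha$ and preserves all other $k_{\alpha'}$. Now use
\eqref{eq:sign}.

(3): We use induction on the height of $\beta$; for simple $\beta$, apply (2).
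Otherwise choose $j$ with $\langle\alpha_j^\vee,\beta\rangle>0$. Then
$\beta'=r_j\beta$ is positive and of smaller height. For $y=r_\beta x$ we have
\begin{equation}\label{eq:step}
r_jy=r_{\beta'}r_jx,
\qquad
\sigma_{\beta'}(r_jx)=1,
\qquad
\sigma_j(y)\le\sigma_j(x),
\end{equation}
the last because $x\lambda-y\lambda$ is a positive multiple of $\beta$. By (2)
and induction,
\[
\ell_J(y)-\ell_J(x)
=\bigl(\ell_J(r_jy)-\ell_J(r_jx)\bigr)+\bigl(\sigma_j(x)-\sigma_j(y)\bigr)>0.
\qedhere
\]
\end{proof}

Every edge $x\to r_\beta x$ therefore has $\sigma_\beta(x)=1$: the value $0$ is
excluded by (1), and $-1$ by (3) applied to $r_\beta x$. Moreover, if
$x\in(W^J)_{\af}$ and $\sigma_j(x)\ne0$, then $r_jx\in(W^J)_{\af}$, because
$\cl(x^{-1}\alpha_j)\notin\Delta_J$. In this case $x$ and $r_jx$ are joined by
an edge, whose direction is given by (2). Hence in $X^J$ we always have
$x\preceq r_jx$ if $\sigma_j(x)\ge0$, and $r_jx\preceq x$ if $\sigma_j(x)\le0$.
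So we may define maps $X^J\to X^J$ by
\[
U_jx=\max\{x,r_jx\},\qquad D_jx=\min\{x,r_jx\}.
\]

\begin{lem}[{cf.\ \cite[\S 4.1]{INS}}]\label{lem:lift}
\begin{enumerate}[(1)]
\item $U_j$ and $D_j$ preserve $\preceq$.
\item If $\beta>0$ and $\sigma_\beta(x)\ge0$, then $x\preceq r_\beta x$ in $X^J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): It suffices to consider an edge $x\to y=r_\beta x$. If $\beta=\alpha_j$,
then $U_jx=U_jy$ and $D_jx=D_jy$. Otherwise $\beta'=r_j\beta>0$,
$r_jy=r_{\beta'}r_jx$, and $\sigma_{\beta'}(r_jx)=1$. By Lemma \ref{lem:length},
\[
1\le\ell_J(r_jy)-\ell_J(r_jx)=1+\sigma_j(y)-\sigma_j(x).
\]
If $\sigma_j(x)=\sigma_j(y)\neq0$, then $r_jx\to r_jy$ is an edge. Each of
$U_j,D_j$ then sends $(x,y)$ to $(x,y)$ or to $(r_jx,r_jy)$, and we are done. In
all other cases $\sigma_j(x)\le0\le\sigma_j(y)$, so
$U_jx=x\preceq y\preceq U_jy$ and $D_jx\preceq x\preceq y=D_jy$.

(2): We may assume that $\sigma_\beta(x)=1$ and that $\beta$ is not simple. Put
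$y=r_\beta x$ and choose $j$ as in \eqref{eq:step}. By induction on the height,
$r_jx\preceq r_jy$. If $0\le\sigma_j(y)\le\sigma_j(x)$, applying $D_j$ gives
$x\preceq y$. If $\sigma_j(y)\le\sigma_j(x)\le0$, apply $U_j$ instead. Otherwise
$\sigma_j(y)<0<\sigma_j(x)$, and $x\preceq r_jx\preceq r_jy\preceq y$.
\end{proof}

\section{Deodhar-type criterion}\label{sec:Deo}

In this section $W_{\af}$ is of arbitrary untwisted type.

\begin{thm}[{\cite[Theorem 3.1]{I21}}]\label{thm:Deo}
Let $K_1,\dots,K_s\subset I$, let $J=K_1\cap\dots\cap K_s$, and let
$x,y\in(W^J)_{\af}$. Then $x\preceq y$ if and only if
$\Pi^{K_\nu}(x)\preceq\Pi^{K_\nu}(y)$ for every $\nu\in[s]$.
\end{thm}

We deduce this from the following characterization, which will also be used in
\S\ref{sec:tab}.

\begin{prop}\label{prop:char}
Semi-infinite Bruhat order is the unique preorder $\mathcal{R}$ on $X^J$ with
the following properties.
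\begin{enumerate}[(R1)]
\item If $\beta>0$ and $\sigma_\beta(x)=1$, then $x\rel r_\beta x$.
\item If $x\rel y$, then $c_i(x)\le c_i(y)$ for all $i\in I\setminus J$.
\item If $x\rel y$, $j\in I_{\af}$, and $\sigma_j(x)>0\ge\sigma_j(y)$, then
$r_jx\rel y$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:char}}

\begin{lem}\label{lem:ascent}
For every $x\in W_{\af}$ there is a sequence $x=x_0,x_1,\dots,x_L$ such that
$x_L$ is a translation and, for each $p\in[L]$, we have $x_p=r_{j_p}x_{p-1}$ for
some $j_p\in I_{\af}$ with $\sigma_{j_p}(x_{p-1})\ge0$.
\end{lem}

\begin{proof}
Choose $\eta\in Q^\vee$ with $\langle\eta,\alpha\rangle\ge k_\alpha(x)$ for all
$\alpha\in\Delta^+$. Take a reduced expression
$t_\eta x^{-1}=r_{j_L}\cdots r_{j_1}$, and put $x_p=r_{j_p}\cdots r_{j_1}x$.
Since the expression is reduced, the root $\gamma=x_{p-1}^{-1}\alpha_{j_p}$
satisfies $x\gamma>0$ and $t_\eta\gamma<0$. If $\gamma=-(\alpha+l\delta)$ with
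$\alpha\in\Delta^+$, these inequalities say that
$\langle\eta,\alpha\rangle\le l<k_\alpha(x)$, which is impossible. Hence
$\cl(\gamma)\in\Delta^+$.
\end{proof}

\begin{lem}\label{lem:base}
If $c_i(t_\eta)\le c_i(y)$ for all $i\in I\setminus J$, then $t_\eta\preceq y$
in $X^J$.
\end{lem}

\begin{proof}
We can represent $y$ by $vt_\zeta$ with $v\in W$ and
$\zeta-\eta\in\sum_{i\in I}\BZ_{\ge0}\alpha_i^\vee$, since $\zeta$ may be changed
by an element of $Q_J^\vee$. For $\xi\in Q^\vee$ and $i\in I$, Lemma
\ref{lem:lift} (2) gives
\[
t_\xi\preceq r_it_\xi\preceq r_{\delta-\alpha_i}r_it_\xi=t_{\xi+\alpha_i^\vee}.
\]
Hence $t_\eta\preceq t_\zeta$. Multiplying by the letters of a reduced
expression of $v$, one at a time, gives $t_\zeta\preceq vt_\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
The order $\preceq$ satisfies (R1) by Lemma \ref{lem:lift} (2). It satisfies
(R3) because $r_jx=U_jx\preceq U_jy=y$. For an edge $x\to r_\beta x$ with
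$\beta=\alpha+l\delta$, we have $l\ge0$ and $\cl(x^{-1}\beta)\in\Delta^+$. Thus
$c_i(r_\beta x)-c_i(x)=l\langle\beta^\vee,x\varpi_i\rangle\ge0$, which is (R2).

Now let $\mathcal{R}$ be a preorder satisfying (R1)--(R3). By (R1), $x\preceq y$
implies $x\rel y$. Conversely, assume $x\rel y$. We prove $x\preceq y$ by
induction on the length $L$ of a sequence as in Lemma \ref{lem:ascent} for a
representative of $x$. If $L=0$, use (R2) and Lemma \ref{lem:base}.

Let $L>0$ and $j=j_1$. If $\sigma_j(x)=0$, then $r_jx$ represents the same coset
and has a shorter sequence. Let $\sigma_j(x)=1$. Since $y\preceq U_jy$, we have
$x\rel U_jy$. As $\sigma_j(U_jy)\le0$, (R3) gives $r_jx\rel U_jy$, and so
$r_jx\preceq U_jy$ by induction. Applying $D_j$, we obtain
\[
x=D_j(r_jx)\preceq D_j(U_jy)=D_jy\preceq y.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Deo}}

\begin{proof}
For $x,y\in X^J$, write $x\rel y$ if $x\preceq y$ in $X^{K_\nu}$ for every
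$\nu$. This is a preorder. The projections $X^J\to X^{K_\nu}$ are
$W_{\af}$-equivariant, and \eqref{eq:sign} shows that
\[
\sigma_\beta^{K_\nu}(x)\in\{0,\sigma_\beta^J(x)\},
\]
where the value $0$ implies $r_\beta x=x$ in $X^{K_\nu}$. Hence (R1) and (R3)
for $\mathcal{R}$ follow from (R1) and (R3) for the orders on the $X^{K_\nu}$.
So does (R2), because every $i\notin J$ lies outside some $K_\nu$. By
Proposition \ref{prop:char}, $\mathcal{R}$ coincides with $\preceq$.
\end{proof}

\section{Tableau criterion}\label{sec:tab}

From now on $\Delta$ is of type $A_{n-1}$ $(n\ge2)$, $B_n$ $(n\ge3)$, $C_n$
$(n\ge2)$, or $D_n$ $(n\ge4)$. We use orthonormal vectors $\ve_1,\dots,\ve_n$
with $\alpha_a=\ve_a-\ve_{a+1}$ for $a\in[n-1]$, and with $\alpha_n=\ve_n$,
$2\ve_n$, $\ve_{n-1}+\ve_n$ in types $B$, $C$, $D$, respectively.

\subsection{Statement of the criterion}

Let $N=n$ in type $A$, and $N=2n$ otherwise. Outside type $A$, for $a\in[n]$ we
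put $\overline{a}=2n+1-a$, $\ve_{\overline{a}}=-\ve_a$, and
$\|a\|=\|\overline{a}\|=a$. In every type $W$ permutes the vectors $\ve_t$,
$t\in[N]$, and hence acts on $[N]$. We give $[N]$ its usual total order.

Fix $i\in I$. Call $i$ a \emph{spin node} if $i=n$ in type $B$, or
$i\in\{n-1,n\}$ in type $D$. Put $(m,\kappa)=(n,2)$ for a spin node, and
$(m,\kappa)=(i,1)$ otherwise. Let $A_i=[m]$, except that
$A_{n-1}=[n-1]\cup\{\overline{n}\}$ in type $D$. For $x=wt_\xi$ define
\[
\mathcal{Y}_i(x)=(\sT,c),\qquad
\sT=w(A_i)=\{\sT(1)<\dots<\sT(m)\},\qquad c=c_i(x).
\]
We regard $\sT$ as a column. Then
\begin{equation}\label{eq:weight}
x(\kappa\varpi_i)=\sum_{t\in\sT}\ve_t-\kappa c\,\delta .
\end{equation}
In type $A$ we use $\ve_1+\dots+\ve_i$ for $\varpi_i$, which changes no pairing
with a coroot.

\begin{define}\label{def:tab}
For two such pairs $(\sT,c)$ and $(\sT',c')$, put $d=\kappa(c'-c)$ and
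\begin{equation}\label{eq:g}
g(k)=d+\#(\sT\cap[k])-\#(\sT'\cap[k])\qquad(0\le k\le N).
\end{equation}
Write $(\sT,c)\preceq(\sT',c')$ if the following hold.
\begin{enumerate}[(T1)]
\item $d\ge0$, and $\sT(u)\le\sT'(u+d)$ for all $u\in[m-d]$.
\item (Types $B$ and $D$ only.) If $g(k)=0$ and
$[k]\subset\|\sT\|\cap\|\sT'\|$ for some $k\in[n]$, then $d$ is even.
\item (Type $D$ only.) If $g(k)=0$ and $[k+1,n]\subset\|\sT\|\cap\|\sT'\|$ for
some $k\in[0,n-1]$, then $g(n)$ is even.
\end{enumerate}
\end{define}

For a spin node, (T2) and (T3) are automatic. Indeed, $d$ is even, and in type
$D$ the number of barred entries of $w(A_i)$ has the same parity for all
$w\in W$.

\begin{thm}\label{thm:tab}
Let $J\subset I$ and $x,y\in(W^J)_{\af}$. Then $x\preceq y$ if and only if
$\mathcal{Y}_i(x)\preceq\mathcal{Y}_i(y)$ for every $i\in I\setminus J$.
\end{thm}

\subsection{Height functions}

Extend the notation $\ve_a$ to all $a\in\BZ$ by $\ve_{a+N}=\ve_a-\delta$. Then
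$W_{\af}$ permutes these vectors, and so acts on $\BZ$. The action commutes with
$a\mapsto a+N$ and, outside type $A$, with the \emph{mirrors}
$a\mapsto2p+1-a$ for $p\in\{0,n\}$. Let $G\supset W_{\af}$ be the group of all
permutations of $\BZ$ commuting with these maps. It acts linearly by
$z\ve_a=\ve_{za}$ and $z\delta=\delta$. This action preserves the inner product,
extended so that $\delta$ is orthogonal to everything.

Every real root $\beta>0$ is a positive multiple of some $\ve_a-\ve_b$ with
$a<b$. The reflection $r_\beta$ exchanges $a+qN$ with $b+qN$ and, outside type
$A$, $1-b+qN$ with $1-a+qN$, for all $q\in\BZ$. It fixes all other integers.

The four types are distinguished by the set
\[
F=\emptyset\ \text{ in types $A$ and $C$},\qquad
F=\{0\}\ \text{ in type $B$},\qquad
F=\{0,n\}\ \text{ in type $D$},
\]
which labels the forked ends of the affine Dynkin diagram. We record three
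facts.
\begin{enumerate}[(F1)]
\item For $p\in F$, no reflection of $W_{\af}$ exchanges an integer $a$ with
$2p+1-a$. Indeed, $\ve_a-\ve_{2p+1-a}$ is $2\ve_a-\delta$ if $p=0$, and $2\ve_a$
if $p=n$. In the types concerned, this is not a multiple of a root.
\item For $j\in I_{\af}\setminus F$, the root $\alpha_j$ is a positive multiple
of $\ve_j-\ve_{j+1}$.
\item For $p\in F$, let $\tau_p\in G$ exchange $p+qN$ with $p+1+qN$ for all $q$,
and fix the other integers. Then $\alpha_p=\tau_p\alpha_{p'}$, where $p'=1$ if
$p=0$, and $p'=n-1$ if $p=n$. Note that $p'\notin F$.
\end{enumerate}

A \emph{column weight} is a sum $\mu=\sum_{a\in A}\ve_a$, where $A\subset\BZ$,
$\#A=m$, and the summands are linearly independent modulo $\delta$. The group
$G$ permutes the column weights, and \eqref{eq:weight} is one of them. Define
\[
S_\mu=A+N\BZ,\qquad
h_\mu(k)=\sum_{a\in A}\Bigl(1+\Bigl\lfloor\frac{k-a}{N}\Bigr\rfloor\Bigr)
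\quad(k\in\BZ).
\]
Reducing $A$ modulo $N$, we can write $\mu=\sum_{t\in\sT}\ve_t-e\delta$ uniquely
with $\sT\subset[N]$ and $\#\sT=m$. Then $S_\mu=\sT+N\BZ$ and
\begin{equation}\label{eq:h}
h_\mu(k)=\#(\sT\cap[k])-e\quad(0\le k\le N),\qquad
h_\mu(k+N)=h_\mu(k)+m.
\end{equation}
In particular, $S_\mu$ and $h_\mu$ depend only on $\mu$. The difference
$h_\mu(k)-h_\mu(k-1)$ is $1$ for $k\in S_\mu$, and $0$ otherwise. If $z\in G$
moves no element of $S_\mu$ to the left, the definition of $h_\mu$ gives
\begin{equation}\label{eq:cross}
h_\mu(k)-h_{z\mu}(k)=\#\{a\in S_\mu\mid a\le k<za\}.
\end{equation}
Let $\mu_a=(\ve_a,\mu)\in\{0,\pm1\}$. We have $\mu_a=1$ exactly when
$a\in S_\mu$. Outside type $A$, we have $\mu_{2p+1-a}=-\mu_a$ for $p\in\{0,n\}$.

For a pair $(\mu,\nu)$ of column weights, put $g=h_\mu-h_\nu$; this function has
period $N$. Let $p\in F$ and $k\ge0$. We call $k$ \emph{tight at $p$} if
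\begin{equation}\label{eq:tight}
h_\mu(p+k)=h_\nu(p+k)=h_\mu(p-k)+k=h_\nu(p-k)+k.
\end{equation}
The \emph{window} $[p-k+1,p+k]$ consists of $k$ mirror pairs, each containing at
most one element of $S_\mu$ and at most one of $S_\nu$. So \eqref{eq:tight}
means that $\mu_a,\nu_a\ne0$ throughout the window and $g(p+k)=0$; the last
condition may be replaced by $g(p-k)=0$. If $m<n$, every tight $k$ is less than
$n$. Write $\mu\le\nu$ if
\begin{enumerate}[(H1)]
\item $g(k)\ge0$ for all $k\in\BZ$;
\item $g(p)$ is even for each $p\in F$ at which some $k$ is tight.
\end{enumerate}

\begin{lem}\label{lem:H1}
The relation $\le$ is a preorder. If $\beta>0$ and
$\langle\beta^\vee,\mu\rangle>0$, then $\mu\le r_\beta\mu$.
\end{lem}

\begin{proof}
Reflexivity is clear. Let $\mu\le\nu\le\pi$, so that
$h_\mu\ge h_\nu\ge h_\pi$. If $k$ is tight at $p$ for $(\mu,\pi)$, then the three
functions agree at $p\pm k$. Hence $k$ is tight for both $(\mu,\nu)$ and
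$(\nu,\pi)$, and $h_\mu(p)-h_\pi(p)$ is a sum of two even integers. This proves
transitivity.

Let $r=r_\beta$ and $\nu=r\mu$. Whenever $r$ exchanges $a<b$, we have
$\mu_a>\mu_b$, so $b\notin S_\mu$. Thus $r$ moves no element of $S_\mu$ to the
left, and \eqref{eq:cross} gives (H1).

Let $k$ be tight at $p\in F$, and write $a^*=2p+1-a$. By \eqref{eq:cross}, $g(p)$
is the size of
\[
C=\{a\in S_\mu\mid a\le p<ra\}.
\]
For $a\in C$, the point $ra$ lies in the window, since $g(p+k)=0$. As
$ra\notin S_\mu$ and $\mu_{ra}\neq0$, we get $(ra)^*\in S_\mu$. Moreover
$(ra)^*\le p<a^*=r((ra)^*)$. So $a\mapsto(ra)^*$ is an involution of $C$. It has
no fixed point by (F1), and therefore $g(p)$ is even.
\end{proof}

\begin{lem}\label{lem:H2}
Let $j\in I_{\af}\setminus F$. If $\mu\le\nu$ and
$\langle\alpha_j^\vee,\mu\rangle>0\ge\langle\alpha_j^\vee,\nu\rangle$, then
$r_j\mu\le\nu$.
\end{lem}

\begin{proof}
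Let $E=j+N\BZ$ in type $A$, and $E=\{j,-j\}+N\BZ$ otherwise. The set $E$
contains no two consecutive integers, is disjoint from $F$, and is stable under
$a\mapsto2p-a$ for $p\in F$. By (F2), $r_j$ exchanges $a$ with $a+1$ for
$a\in E$, and
\[
\mu_a>\mu_{a+1},\qquad \nu_a\le\nu_{a+1}\qquad(a\in E).
\]
Put $\mu'=r_j\mu$ and $g'=h_{\mu'}-h_\nu$. By \eqref{eq:cross}, $g'=g-1$ on
$E\cap S_\mu$, and $g'=g$ elsewhere.

Suppose that $g(a)=0$ for some $a\in E\cap S_\mu$. Then $g(a-1)\ge0$ forces
$a\in S_\nu$. Since $a+1\notin S_\mu$, the inequality $g(a+1)\ge0$ forces
$a+1\notin S_\nu$. This contradicts $\nu_a\le\nu_{a+1}$. Hence $g'\ge0$.

Now let $k$ be tight at $p\in F$ for $(\mu',\nu)$, and put $a=p+k$. We claim that
$k$ can be chosen with $a\notin E$. If $a\in E$, then $k\ge1$ and
$0\neq\mu'_a<\mu'_{a+1}$, so $\mu'_a=-1$. There are two cases.
\begin{itemize}
\item If $\nu_a=-1$, then $g'(a-1)=g'(a)=0$, so $k-1$ is tight.
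\item If $\nu_a=1$, then $\nu_{a+1}=1$. From $g'(a)=0$ and $g'(a+1)\ge0$ we get
$\mu'_{a+1}=1$ and $g'(a+1)=0$, so $k+1$ is tight.
\end{itemize}
Since $a\pm1\notin E$, the claim follows. For this choice of $k$, the functions
$h_\mu$ and $h_{\mu'}$ agree at $p+k$, $p-k$, and $p$. Thus $k$ is tight for
$(\mu,\nu)$, and $g'(p)=g(p)$ is even.
\end{proof}

\begin{lem}\label{lem:H3}
Let $p\in F$ and $\mu,\nu\in W_{\af}(\kappa\varpi_i)$. Then $\mu\le\nu$ if and
only if $\tau_p\mu\le\tau_p\nu$.
\end{lem}

\begin{proof}
Write $\tau=\tau_p$ and $g^\tau=h_{\tau\mu}-h_{\tau\nu}$. Applying $\tau$ changes
$h_\mu$ only on $p+N\BZ$, where it subtracts $\mu_p$. Hence $g^\tau=g$ outside
$p+N\BZ$, and
\begin{equation}\label{eq:tau}
g^\tau(p)=g(p)-\mu_p+\nu_p .
\end{equation}

We first show that (H2) holds for both pairs or for neither. If $m=n$, then $i$
is a spin node, and $g$ is even on $F$ by the observation after Definition
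\ref{def:tab}. So is $g^\tau$, because $\mu_p,\nu_p=\pm1$. Now let $m<n$ and
$q\in F$. A tight $k$ is less than $n$, and we may ignore $k=0$, for which (H2)
imposes no condition. For $0<k<n$ we have $q\pm k\notin p+N\BZ$, so $k$ is tight
at $q$ for both pairs or for neither. If it is tight, then
$g^\tau(q)\equiv g(q)\pmod2$. This is clear for $q\ne p$, and for $q=p$ it
follows from \eqref{eq:tau}, since $\mu_p,\nu_p=\pm1$.

It remains to show that $\mu\le\nu$ implies $g^\tau(p)\ge0$; the same argument
applies with the two pairs interchanged. We may assume $\mu_p>\nu_p$. If
$\mu_p=1$, then $g(p-1)=g(p)-1$. If $\nu_p=-1$, then $g(p+1)=g(p)-1$. One of
these cases occurs, so $g(p)\ge1$. By \eqref{eq:tau}, $g^\tau(p)<0$ would
require $\mu_p=1$, $\nu_p=-1$, and $g(p)=1$. Then $k=1$ would be tight at $p$,
contrary to (H2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:tab}}

\begin{proof}
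By Theorem \ref{thm:Deo}, it suffices to compare elements $x,y$ of
$X^{I\setminus\{i\}}$. Put $\mu=x(\kappa\varpi_i)$ and $\nu=y(\kappa\varpi_i)$.
By \eqref{eq:weight} and \eqref{eq:h}, the function $h_\mu-h_\nu$ is the periodic
extension of \eqref{eq:g}.

Condition (H1) says that $d=g(0)\ge0$, and that $\sT'(u+d)\le k$ implies
$\sT(u)\le k$ for all $k\in[N]$ and $u\in[m-d]$. This is (T1). Condition (H2) at
$p=0$ is (T2). At $p=n$ it is (T3), with $n-k$ in place of $k$. For a spin node
all these parity conditions hold automatically. Thus
$\mathcal{Y}_i(x)\preceq\mathcal{Y}_i(y)$ if and only if $\mu\le\nu$.

Define $x\rel y$ by $\mu\le\nu$. By Lemma \ref{lem:H1}, this is a preorder
satisfying (R1). Condition (R2) is the inequality $g(0)\ge0$. Condition (R3) for
$j\notin F$ is Lemma \ref{lem:H2}.

Finally, let $j=p\in F$, and assume $\mu\le\nu$ and
$\langle\alpha_p^\vee,\mu\rangle>0\ge\langle\alpha_p^\vee,\nu\rangle$. By Lemma
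\ref{lem:H3} and (F3), the pair $(\tau_p\mu,\tau_p\nu)$ satisfies the hypotheses
of Lemma \ref{lem:H2} for the index $p'$. Hence
$\tau_pr_p\mu=r_{p'}\tau_p\mu\le\tau_p\nu$, and Lemma \ref{lem:H3} gives
$r_p\mu\le\nu$. Proposition \ref{prop:char} now identifies $\mathcal{R}$ with
$\preceq$.
\end{proof}

\subsection{Comparison with Ishii's criteria}\label{subsec:compare}

In types $A$ and $C$, and at the spin node in type $B$, Definition
\ref{def:tab} reduces to (T1), which is the condition in \cite{I21}. For $i=1$
in type $B$, (T2) excludes only $d=1$, $\sT=\{\overline{1}\}$, $\sT'=\{1\}$,
again as in \cite{I21}. For $2\le i\le n-1$ in type $B$, the condition for odd
$d$ in \cite[Definition 4.20 (2)]{I21} must be replaced by (T2), as the next
example shows.

\begin{ex}
In type $B_n^{(1)}$, let $i=2$ and $x\varpi_2=\ve_3-\ve_1$. Then
$\langle\alpha_0^\vee,x\varpi_2\rangle=1$, so $x\to r_0x$ is an edge, and
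$r_0x\varpi_2=\ve_2+\ve_3-\delta$. The corresponding pairs are
$(\{3,\overline{1}\},0)$ and $(\{2,3\},1)$. In the notation of
\cite[Definition 4.20 (2)(ii)]{I21}, we have $d=1$, $a_1=1$, and
$\sT(2)=\overline{a_1}$. That definition then requires $1\prec a_1$, and so
rejects this edge.
\end{ex}

In type $D$, \cite[Definition 4.36]{I21} treats the letters $n$ and
$\overline{n}$ as incomparable. Given (T1), this amounts to the case $k=n-1$ of
(T3).

The further condition imposed there for odd $d$ is equivalent to (T2). To see
this, let $b$ be the least element of $[n]\setminus\|\sT\|$. Let
$t_1<\dots<t_l$ be the entries of $\sT$ less than $b$, and put $t_{l+1}=b$. If
$1\le k<b$ and $g(k)=0$, then $g(-k)\ge0$ forces $[k]\subset\|\sT'\|$. So for odd
$d$, (T2) says that $g(k)\ge1$ for $1\le k<b$. Equivalently,
$t_u\le\sT'(u+d-1)$ for all $u\in[l+1]$ with $u+d-1\le i$. This is automatic if
$\sT$ has no barred entry, and otherwise it is
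\cite[Definition 4.36 (1)(iii)]{I21}.

The two definitions in type $D$ therefore agree for $i\in\{1,n-1,n\}$. For the
other nodes they differ only by the cases $k<n-1$ of (T3), which cannot be
omitted.

\begin{ex}
In type $D_4^{(1)}$, let $i=2$, $x\varpi_2=\ve_3+\ve_4$, and
$y\varpi_2=\ve_4-\ve_3$. The pairs $(\{3,4\},0)$ and $(\{4,\overline{3}\},0)$ are
comparable according to \cite[Definition 4.36 (1)]{I21}. Counting the positive
roots that pair negatively with each weight gives
$\ell_{I\setminus\{2\}}(x)=4$ and $\ell_{I\setminus\{2\}}(y)=5$. So $x\preceq y$
would require a single edge. There is none, because the weights differ by
$2\ve_3$, which is not a multiple of a root. Accordingly, (T3) fails for $k=2$.
\end{ex}

\end{document}
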